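# A short proof of the solvability of boundary value problems for two dimensional steady incompressible fluids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alonso-Orán and Velázquez proved that the steady Euler equation in a periodic channel is locally uniquely solvable when the normal velocity is given on the boundary and the pressure is given at the inflow. We give a short proof of their theorem. With the streamlines as unknowns, the problem becomes one scalar equation whose linearization is the Dirichlet Laplacian, and the implicit function theorem applies. The same equation also handles the two problems in which the pressure is given at the outflow.

## 1. Introduction

We consider the steady incompressible Euler equation

$$
v\cdot\nabla v=-\nabla p,\qquad \nabla\cdot v=0\qquad\text{in }\Omega=\mathbb S^1\times(0,L),\tag{1.1}
$$

where $\mathbb S^1=\mathbb R/\mathbb Z$ and $v=(v^1,v^2)$. The fluid crosses the channel between the circles $\partial\Omega_-=\{y=0\}$ and $\partial\Omega_+=\{y=L\}$. We write $H=p+\frac12|v|^2$ for the Bernoulli function. After a change of unknowns, (1.1) is also the magnetohydrostatic (MHS) system

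$$
(\nabla\times B)\times B=\nabla p,\qquad \nabla\cdot B=0.\tag{1.2}
$$

The question of which boundary data determine a solution goes back to Grad and Rubin [9]. We treat the three problems in Table 1, keeping the labels of [2].

| Problem | Given on $\partial\Omega_-$ | Given on $\partial\Omega_+$ |
|---|---|---|
| (B) | $v\cdot n$ and $p$ | $v\cdot n$ |
| (C) | $v\cdot n$ and $p$ | $p$, up to a constant |
| (G) | $v\cdot n$ and $H$ | $p$, up to a constant |

*Table 1. The boundary conditions.*

Since $\Omega$ is not simply connected, each problem also prescribes the flux

$$
\int_0^L v^1(0,y)\,dy=J.\tag{1.3}
$$

### Previous results

Alonso-Orán and Velázquez [2] studied these problems near an irrotational flow by adapting the vorticity transport method of Alber [1]. Their main theorem, [2, Theorem 3.1], solves (B). Its proof estimates a flow map, a transport equation, differences of solutions of that equation, and a div-curl system. It then combines an invariant ball in one norm with a contraction in a weaker norm, and finally constructs a single-valued pressure. Yang [11] treated the corresponding problems in an annulus, again using vorticity transport when the inflow pressure is given. We do not discuss the other boundary conditions listed in [2]; see [2, Section 2] for those solved variationally and [3] for a prescribed tangential component.

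The coordinates used below are due to von Mises [10] and Dubreil-Jacotin [7]. The closest precedent for our argument is the work of Danielski and Shnirelman [6]. They apply the implicit function theorem in these coordinates to flows along the walls of a channel, with the vorticity given as a function of the stream function. The same coordinates are standard for subsonic nozzle flows. For instance, [4] derives a scalar equation for the inverse stream function, and [5] expresses the Bernoulli function through the inlet trace of an unknown.

### Main results and key ideas

Theorem 2.1 is the main theorem of [2], with the same hypotheses, regularity, uniqueness class and dependence of the constants. What is new is its proof.

In the physical variables, the unknown inflow vorticity must be composed with an unknown flow map. This operation is not differentiable in the top Hölder norm, which is why [2] needs two norms. We instead write the streamline through $(a,0)$ as $x=a+u(a,y)$. Then three things happen:

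- The velocity is a rational expression in $\nabla u$, and Bernoulli's law gives an explicit formula for the pressure.
- The normal velocities and the flux determine where each streamline ends, so they give Dirichlet data for $u$.
- The one remaining equation is nonlocal, but no unknown is composed with another. Its nonlocal term vanishes to first order, and the linearization is $\Delta u$.

Problem (B) therefore follows from one application of the implicit function theorem. No transport equation, div-curl system, weaker norm or reconstruction of the pressure is needed.

For (C) and (G), the endpoints of the streamlines are unknown. We find them by a contraction in a weaker norm, as in [2], but only for a function on the circle. For (G) we also supply a compatibility condition that is missing from the statement in [2]; see Remark 2.7.

### Notation

Fix $\alpha\in(0,1)$. We write $\|\cdot\|_k$ for the $C^{k,\alpha}$ norm, taken up to the boundary, and we identify functions on $\Omega$ or $\mathbb S^1$ with their periodic lifts. We set $e=(0,1)$ and take $n=e$ on both circles, so that $v\cdot n=v^2$. Besides the implicit function theorem and the contraction principle, we use three standard facts.

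**(F1)** The space $C^{k,\alpha}$ is a Banach algebra. Hence products, and reciprocals of nowhere vanishing functions, are smooth operations in it.

**(F2)** For $k=2,3$, the map $u\mapsto(\Delta u,u(\cdot,0),u(\cdot,L))$ is an isomorphism from $C^{k,\alpha}(\Omega)$ onto $C^{k-2,\alpha}(\Omega)\times C^{k,\alpha}(\mathbb S^1)^2$. This is [8, Theorems 6.14 and 6.19], since $\Omega$ is conformally an annulus.

**(F3)** For a map $\chi(x,y)=(\chi^1(x,y),y)$ of the strip $\mathbb R\times[0,L]$, put
$$[\chi]=|\chi^1(0,0)|+\|\nabla\chi^1-(1,0)\|_2 .$$
If $[\chi]$ and $[\tilde\chi]$ are small, these maps are diffeomorphisms, and for $k=1,2$,
$$
\|F\circ\chi\|_k\le C\|F\|_k,\qquad [\chi\circ\tilde\chi]\le C([\chi]+[\tilde\chi]),\qquad[\chi^{-1}]\le C[\chi].
$$
The first two bounds are the chain rule. The third follows by estimating $D(\chi^{-1})-I=((D\chi)^{-1}-I)\circ\chi^{-1}$ successively in $C^0$, $C^1$, $C^2$ and $C^{2,\alpha}$. A function $G$ of one variable is regarded as the map $(x,y)\mapsto(G(x),y)$.

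### Plan of the paper

Section 2.1 contains the complete proof for (B). Sections 2.2 and 2.3 treat (C) and (G), and Section 2.4 bounds the perturbation linearly by the data. Section 3 gives the MHS versions.

## 2. The streamline method

Fix $c>0$. By an *$\epsilon$-base flow* we mean a solution $(v_0,p_0)\in C^{2,\alpha}(\Omega)\times C^{2,\alpha}(\Omega)$ of (1.1) such that

$$
\operatorname{curl}v_0=0,\qquad \min_{\overline\Omega}|v_0^2|=c,\qquad \|v_0^1\|_2\le\epsilon .
$$

Its flux (1.3) is denoted by $J_0$.

### 2.1. Boundary value problem (B) for the steady Euler equation

**Theorem 2.1** ([2, Theorem 3.1]). *There are $\epsilon,M,K>0$, depending only on $\alpha,L,c$, with the following property. Let $(v_0,p_0)$ be an $\epsilon$-base flow, and let $h^-,f^\pm\in C^{2,\alpha}(\mathbb S^1)$ and $J\in\mathbb R$ satisfy*

$$
\|h^-\|_2+\|f^-\|_2+\|f^+\|_2+|J-J_0|\le KM,\qquad \int_0^1f^-=\int_0^1f^+ .\tag{2.1}
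$$

*Then (1.1), (1.3) has exactly one solution $(v,p)\in C^{2,\alpha}(\Omega)\times C^{2,\alpha}(\Omega)$ with $\|v-v_0\|_2\le M$ and*

$$
v\cdot n=v_0\cdot n+f^\pm\ \text{ on }\partial\Omega_\pm,\qquad p=p_0+h^-\ \text{ on }\partial\Omega_- .
$$

*The constant $M$ can be taken arbitrarily small.*

#### 2.1.1. The building block: streamline coordinates

Let $v\in C^{2,\alpha}(\Omega)$ be divergence free, with $v^2>0$ on $\overline\Omega$. On the strip, write $v=(-\psi_y,\psi_x)$ with $\psi(0,0)=0$, and put

$$
g=v^2(\cdot,0),\qquad G(a)=\int_0^a g=\psi(a,0).
$$

Since $\psi_x>0$, we can define $u$ and $\Phi$ by

$$
\psi\circ\Phi(a,y)=G(a),\qquad \Phi(a,y)=(a+u(a,y),\,y).\tag{2.2}
$$

**Lemma 2.2.** *Relation (2.2) is a bijection between such fields $v$ and the pairs $(u,g)\in C^{3,\alpha}(\Omega)\times C^{2,\alpha}(\mathbb S^1)$ with $u(\cdot,0)=0$, $1+u_a>0$ and $g>0$. Moreover,*

$$
w:=v\circ\Phi=\frac{g}{1+u_a}\,(u_y,1).\tag{2.3}
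$$

*If one of the quantities $\|v-e\|_2$ and $\|u\|_3+\|g-1\|_2$ is small, then each is at most a constant times the other.*

*Proof.* Both $\psi$ and $G$ are of class $C^{3,\alpha}$ and increase by $G(1)$ over one period. Hence $u$ is periodic and of class $C^{3,\alpha}$, and $u(\cdot,0)=0$. Differentiating (2.2) gives
$$\psi_x\,(1+u_a)=g,\qquad \psi_xu_y+\psi_y=0,$$
which yields $1+u_a>0$ and (2.3). Conversely, a pair $(u,g)$ defines $\psi$ through (2.2). The gradient of this $\psi$ is periodic, $\psi_x>0$, and $\psi(\cdot,0)=G$.

For the last claim, let $\Psi=(\psi,y)$. Then $[\Psi]$ is comparable to $\|v-e\|_2$, and $[G]=\|g-1\|_2\le C[\Psi]$. Also $[\Phi]$ is comparable to $\|u\|_3$, because $u(\cdot,0)=0$. Now apply (F3) to $\Psi=G\circ\Phi^{-1}$ and $\Phi=\Psi^{-1}\circ G$. ∎

Given a function $q$ on $\mathbb S^1$, and with $w$ defined by (2.3), set

$$
P(u,g,q)=q(a)+\tfrac12|w(a,0)|^2-\tfrac12|w(a,y)|^2,\qquad E(u,g,q)=g\,\partial_yw^1+\partial_aP.\tag{2.4}
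$$

**Lemma 2.3.** *Let $v$ be as above and let $p\in C^{2,\alpha}(\Omega)$. Then $(v,p)$ solves (1.1) with $p(\cdot,0)=q$ if and only if $p\circ\Phi=P(u,g,q)$ and $E(u,g,q)=0$.*

*Proof.* Let $Z=v\cdot\nabla v+\nabla p$. Since $v^2>0$, the vector $Z$ vanishes if and only if $v\cdot Z=0$ and $Z^1=0$. For any function $F$, (2.3) gives

$$
(v\cdot\nabla F)\circ\Phi=\frac{g\,\partial_y(F\circ\Phi)}{1+u_a},\qquad (\partial_xF)\circ\Phi=\frac{\partial_a(F\circ\Phi)}{1+u_a}.
$$

Since $v\cdot Z=v\cdot\nabla H$, the first condition says that $H\circ\Phi=p\circ\Phi+\frac12|w|^2$ does not depend on $y$. Together with $p(\cdot,0)=q$, this is equivalent to $p\circ\Phi=P$. In that case $(1+u_a)\,Z^1\circ\Phi=E$. ∎

#### 2.1.2. The implicit function argument

Only the case $k=3$ of the next proposition is needed for Theorem 2.1.

**Proposition 2.4.** *Let $k\in\{2,3\}$. There are $r,\delta,C>0$, depending only on $\alpha$ and $L$, with the following property. If $\tau,g,q$ are functions on $\mathbb S^1$ with*
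$$\sigma:=\|\tau\|_k+\|g-1\|_{k-1}+\|q\|_{k-1}<\delta,$$
*then the problem*

$$
E(u,g,q)=0,\qquad u(\cdot,0)=0,\qquad u(\cdot,L)=\tau\tag{2.5}
$$

*has exactly one solution with $\|u\|_k<r$. This solution $u=U(\tau,g,q)$ is a $C^1$ function of the data, and $\|u\|_k\le C\sigma$.*

*Proof.* Let $u$ range over the elements of $C^{k,\alpha}(\Omega)$ that vanish on $y=0$. By (F1), the map
$$(u;\tau,g,q)\mapsto\big(E(u,g,q),\,u(\cdot,L)-\tau\big)\in C^{k-2,\alpha}(\Omega)\times C^{k,\alpha}(\mathbb S^1)$$
is smooth near $(0;0,1,0)$, where it vanishes. For $g=1$ and $q=0$ we have, up to errors $O(\|u\|_k^2)$ in $C^{k-1,\alpha}$,
$$w=e+(u_y,-u_a),\qquad \tfrac12|w|^2=\tfrac12-u_a .$$
Since $u_a(a,0)=0$, it follows that

$$
P(u,1,0)=u_a+O(\|u\|_k^2),\qquad E(u,1,0)=u_{yy}+u_{aa}+O(\|u\|_k^2).\tag{2.6}
$$

The derivative in $u$ is thus $u\mapsto(\Delta u,u(\cdot,L))$, an isomorphism by (F2). The implicit function theorem gives the result. ∎

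#### 2.1.3. Proof of Theorem 2.1

We take $\epsilon=KM$ with $K\le1$ and $M$ small. The constants $C$ below do not depend on $K$ or $M$.

*Step 1: the base flow is almost uniform.* Equation (1.1) is invariant under $(v,p)\mapsto(\pm v/c,\ p/c^2+\text{const})$, and an irrotational flow has constant Bernoulli function. We may therefore assume that $\min v_0^2=1$ and $p_0+\frac12|v_0|^2=\frac12$. The equations $\operatorname{curl}v_0=\operatorname{div}v_0=0$ say that $\nabla v_0^2=(\partial_yv_0^1,-\partial_xv_0^1)$. Hence

$$
\|v_0-e\|_2+\|p_0\|_2+|J_0|\le CKM.\tag{2.7}
$$

*Step 2: the boundary conditions.* Put

$$
g=v_0^2(\cdot,0)+f^-,\qquad q=p_0(\cdot,0)+h^-,\qquad G_+(x)=-J+\int_0^x\big(v_0^2(\cdot,L)+f^+\big).
$$

By (2.1) and $\operatorname{div}v_0=0$, the functions $G$ and $G_+$ increase by the same amount over one period. So $\tau=G_+^{-1}\circ G-\mathrm{id}$ is periodic. By (2.1), (2.7) and (F3),

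$$
\|\tau\|_3+\|g-1\|_2+\|q\|_2\le CKM .
$$

The flux of $v$ is $-\psi(0,L)$. Thus (1.3) and the condition on $\partial\Omega_+$ together say that $\psi(\cdot,L)=G_+$. By (2.2), this is equivalent to $u(\cdot,L)=\tau$. Lemmas 2.2 and 2.3 now show that, for fields with $v^2>0$, problem (B) is equivalent to (2.5), with $p=P\circ\Phi^{-1}\in C^{2,\alpha}(\Omega)$.

*Step 3: existence and uniqueness.* For small $M$, Proposition 2.4 gives a solution of (2.5) with $\|u\|_3\le CKM$. By Lemma 2.2 and (2.7), the corresponding flow satisfies $\|v-v_0\|_2\le CKM$. We fix $K$ so that $CK\le1$.

Conversely, any solution with $\|v-v_0\|_2\le M$ satisfies $\|v-e\|_2\le CM$. For small $M$ it therefore has $v^2>0$ and, by Lemma 2.2, $\|u\|_3\le CM<r$. By Proposition 2.4 it is the solution just found. ∎

### 2.2. Boundary value problem (C) for the steady Euler equation

**Theorem 2.5** ([2, Theorems 3.12 and 3.13]). *There are $\epsilon,M,K>0$, depending only on $\alpha,L,c$, with the following property. Let $(v_0,p_0)$ be an $\epsilon$-base flow, and let $h^\pm,f^-\in C^{2,\alpha}(\mathbb S^1)$ and $J\in\mathbb R$ satisfy*

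$$
\|h^-\|_2+\|h^+\|_2+\|f^-\|_2+|J-J_0|\le KM.\tag{2.8}
$$

*Then there is exactly one triple $(v,p,\lambda)\in C^{2,\alpha}(\Omega)\times C^{2,\alpha}(\Omega)\times\mathbb R$ that satisfies (1.1), (1.3), $\|v-v_0\|_2\le M$ and*

$$
v\cdot n=v_0\cdot n+f^-,\quad p=p_0+h^-\ \text{ on }\partial\Omega_-,\qquad p=p_0+h^++\lambda\ \text{ on }\partial\Omega_+ .
$$

*In particular, the outflow pressure $p_0+h^+$ is attained in this class if and only if the number $\lambda$ determined by the data is zero. The constant $M$ can be taken arbitrarily small.*

*Proof.* Normalize as in Step 1, define $g$ and $q$ as in Step 2, and put
$$\rho=p_0(\cdot,L)+h^+,\qquad a_*=G^{-1}(-J).$$
Then $\|g-1\|_2+\|q\|_2+\|\rho\|_2+|a_*|\le CKM$. As in Step 3, every solution with $\|v-v_0\|_2\le M$ comes from $u=U(\tau,g,q)$, where $\tau=u(\cdot,L)$ satisfies $\|\tau\|_3\le CM$. It remains to determine $\tau$.

Define
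$$R(\tau)=P\big(U(\tau,g,q),g,q\big)(\cdot,L)-\tau' .$$
By (2.2) and Lemma 2.3, the flux condition and the outflow condition read

$$
\tau(a_*)=-a_*,\qquad \tau'+R(\tau)=\rho\circ(\mathrm{id}+\tau)+\lambda .
$$

Taking the mean of the second equation determines $\lambda$. What remains is the fixed point equation

$$
\tau=\Gamma(\tau):=-a_*+\mathcal I\big[\rho\circ(\mathrm{id}+\tau)-R(\tau)\big],\qquad \mathcal I[F](a)=\int_{a_*}^a\Big(F-\int_0^1F\Big).
$$

Note that $\|\mathcal I[F]\|_k\le C\|F\|_{k-1}$.

We use Proposition 2.4 for both $k=2$ and $k=3$. By uniqueness for $k=2$, the two solution maps agree on data that are small in the stronger norm. For each $k$, the remainder $R$ is a $C^1$ function of $(\tau,g,q)$ with values in $C^{k-1,\alpha}$. By (2.6), both $R$ and its derivative in $\tau$ vanish at $(0,1,0)$. Hence, given $\eta>0$, there is a small $s>0$ such that, for small $M$ and $\|\tau\|_3,\|\tilde\tau\|_3\le s$,

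$$
\|R(\tau)\|_2\le\eta\|\tau\|_3+CKM,\qquad \|R(\tau)-R(\tilde\tau)\|_1\le\eta\|\tau-\tilde\tau\|_2 .
$$

We also have the identity

$$
\rho\circ(\mathrm{id}+\tau)-\rho\circ(\mathrm{id}+\tilde\tau)=(\tau-\tilde\tau)\int_0^1\rho'\circ\big(\mathrm{id}+t\tau+(1-t)\tilde\tau\big)\,dt .
$$

Together with (F1) and (F3), these give

$$
\|\Gamma(\tau)\|_3\le C\eta\|\tau\|_3+CKM,\qquad \|\Gamma(\tau)-\Gamma(\tilde\tau)\|_2\le C(\eta+KM)\|\tau-\tilde\tau\|_2 .
$$

Fix $\eta$ with $C\eta\le\frac14$, then $s$, and then take $M$ small. Now $\Gamma$ maps the ball $\{\|\tau\|_3\le s\}$ into itself and is a contraction for $\|\cdot\|_2$. The ball is complete for this norm, by the Arzelà–Ascoli theorem. So $\Gamma$ has exactly one fixed point in the ball, and the first inequality shows that it satisfies $\|\tau\|_3\le CKM$.

As in Step 3, the resulting flow satisfies $\|v-v_0\|_2\le CKM\le M$ for a suitable $K$. Uniqueness holds as soon as $CM\le s$. ∎

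### 2.3. Boundary value problem (G) for the steady Euler equation

**Theorem 2.6.** *Theorem 2.5 remains true when the condition $p=p_0+h^-$ on $\partial\Omega_-$ is replaced by*
$$p+\tfrac12|v|^2=p_0+\tfrac12|v_0|^2+h^-\quad\text{on }\partial\Omega_- .$$

*Proof.* After the normalization of Step 1, the new condition is $H(\cdot,0)=\frac12+q$ with $q=h^-$. In (2.4), replace $P$ by
$$P=q+\tfrac12-\tfrac12|w|^2 .$$
Lemma 2.3 then holds, by the same proof, with the new condition in place of $p(\cdot,0)=q$. The map $P$ is still smooth and (2.6) is unchanged. So the proofs of Proposition 2.4 and Theorem 2.5 apply verbatim. ∎

**Remark 2.7.** In [2, Theorem 3.14], problem (G) is stated without the constant $\lambda$. It cannot be omitted. Take $v_0=e$, $p_0=0$, $h^-=f^-=0$, $J=0$, and let $h^+$ be a small constant $t>0$. Any solution with $v^2>0$ has $H\equiv\frac12$. If $p=t$ on $\partial\Omega_+$, then $|v|<1$ there, which contradicts $\int_0^1v^2(x,L)\,dx=1$. The corresponding compatibility condition in an annulus appears in [11].

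### 2.4. The size of the perturbation

The proofs above take $\epsilon=KM$. The following estimate shows that $\epsilon$ need not shrink with $M$.

**Proposition 2.8.** *If $\epsilon$ and $M$ are small enough, the solutions in Theorems 2.1, 2.5 and 2.6 satisfy $\|v-v_0\|_2\le Cd$. Here $d$ is the left-hand side of the inequality in (2.1) or (2.8), and $C=C(\alpha,L,c)$. Consequently the theorems hold for every $M'\in(0,M]$, with the same $\epsilon$ and with $K$ replaced by $\min(K,1/C)$.*

*Proof.* Normalize as in Step 1 and put $V=v-v_0$. Then

$$
H-\tfrac12=p-p_0+V^2+Q,\qquad Q=(v_0-e)\cdot V+\tfrac12|V|^2,\tag{2.9}
$$

where $V^2$ is the second component of $V$. Let $D=d+\|Q\|_2$.

The inflow conditions give $\|H(\cdot,0)-\frac12\|_2\le CD$. Since $H\circ\Phi$ does not depend on $y$, (F3) gives $\|H-\frac12\|_2\le CD$ in $\Omega$. The first component of (1.1) reads $\partial_xH=v^2\operatorname{curl}v$, so $\|\operatorname{curl}V\|_1\le CD$.

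Next, $\|V^2(\cdot,L)\|_2\le CD$. In case (B) this function is $f^+$. In cases (C) and (G), (2.9) bounds it up to an additive constant, and its mean is $m=\int_0^1f^-$.

Let $\psi_0$ be the stream function of $v_0$. The periodic function $\phi=\psi-\psi_0-mx$ satisfies
$$\Delta\phi=\operatorname{curl}V,\qquad \phi_x=V^2-m,\qquad \phi(0,0)=0,\qquad \phi(0,L)=J_0-J .$$
By (F2), $\|\phi\|_3\le CD$, and therefore $\|V\|_2\le CD$. Finally $\|Q\|_2\le C(\epsilon+M)\|V\|_2$, which can be absorbed on the left. ∎

## 3. The MHS boundary value theorems

A pair $(B,p)$ solves (1.2) if and only if $\big(B,-p-\frac12|B|^2\big)$ solves (1.1), and the Bernoulli function of this flow is $-p$. Changing the signs of $h^\pm$ and $\lambda$, we obtain the following result.

**Theorem 3.1.** *Theorems 2.1, 2.5 and 2.6 and Proposition 2.8 hold for (1.2), with $v$ replaced by $B$. In the boundary conditions, the pressure is replaced by the total pressure $p+\frac12|B|^2$, and the Bernoulli function is replaced by $p$.*
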